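\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{example}{Example}
\newtheorem*{excont}{Example 1 (Revisited)}
\DeclareMathOperator{\enc}{enc}
\DeclareMathOperator{\cir}{cir}
\DeclareMathOperator{\pred}{pred}

\title{Asymptotic clause counts for CNF encodings\\ of arbitrary Boolean functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A CNF encoding represents a Boolean function by a set of clauses in the inputs and in auxiliary variables. For functions of $n$ inputs, the number of clauses needed in the worst case is of order $2^{n/2}$; the constant was known to lie between $0.794$ and $2.829$. An encoding is called a circuit encoding if its auxiliary variables name the conjunctions of a circuit with negations only at the inputs. The exact constant is obtained for such encodings. It is $\gamma=2.1738\ldots$, given by an explicit series, and it does not change if $o(2^{n/2})$ further variables may be used without restriction. For unrestricted encodings the constant is not determined, but both known bounds are improved: every function has an encoding with $(\gamma+o(1))2^{n/2}$ clauses, and almost every function requires $(\sqrt2-o(1))2^{n/2}$. The relation to circuits with free disjunctions is described.
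\end{abstract}

\section{Introduction}

Tseitin's translation \cite{Tse} turns a Boolean circuit into a formula in conjunctive normal form (CNF) by introducing a variable for each gate. The formula is not equivalent to the circuit. Rather, it \emph{encodes} the circuit: an input is accepted exactly when the new variables can be set so that all the clauses hold. Plaisted and Greenbaum \cite{PG} observed that a gate which is used only positively needs only one direction of its definition. Encodings are the usual way of presenting a problem to a satisfiability solver, and the number of clauses is a standard measure of their size.

For any such measure, a basic problem is to find its largest value over all functions of $n$ inputs. For circuits of bounded fan-in this was done by Shannon \cite{Sha} and Lupanov \cite{Lup}. In models with unbounded fan-in, or with operations that are free of charge, the answer is often of order $2^{n/2}$. Here the theory begins with Nechiporuk \cite{Nec}, and in several models the constant is known; see \cite{Dan,Ser} and \cite[Section~1.4.4]{Juk}.

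Krapivin, Przybocki and Subercaseaux \cite{KPS} recently studied the least number $\enc(f)$ of clauses in an encoding of $f$. They proved that
\begin{equation}\label{eq:old}
\Bigl(\frac1{\sqrt{\lg 3}}-o(1)\Bigr)2^{n/2}\le \max_f\enc(f)\le \bigl(2\sqrt2+o(1)\bigr)2^{n/2},
\end{equation}
and left the exact constant as an open problem. Their lower bound counts all formulas with a given number of clauses. Their upper bound improves on the constant $4$ that follows from Nechiporuk's branching programs.

In this paper we solve the problem for encodings that come from circuits. The constant is $\gamma=2.1738\ldots$, where
\begin{equation}\label{eq:gamma}
\gamma^2=4+2\sum_{t=2}^\infty\Bigl(1-\frac1{\lg(2^{t+1}-1)-\lg(2^t-1)}\Bigr).
\end{equation}
The same constant applies when the circuit may make $o(2^{n/2})$ nondeterministic guesses. For unrestricted encodings our results fall short of the exact constant, but they improve both sides of (\ref{eq:old}). Table~\ref{tab:summary} gives the comparison.

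\begin{table}[h]
\centering
\caption{Bounds on the coefficient of $2^{n/2}$}\label{tab:summary}
\medskip
\begin{tabular}{lcc}
\hline
Class of encodings & Lower bound & Upper bound\\
\hline
Unrestricted, from \cite{KPS} & $0.7943\ldots$ & $2.8284\ldots$\\
Unrestricted, Corollary \ref{cor:general} & $1.4142\ldots$ & $2.1738\ldots$\\
Circuits with $o(2^{n/2})$ guesses, Corollary \ref{cor:exact} & $2.1738\ldots$ & $2.1738\ldots$\\
\hline
\end{tabular}
\end{table}

The numbers $2^t-1$ in (\ref{eq:gamma}) have a simple origin. If a gate is a conjunction of $t$ disjunctions, an earlier gate may occur in any of the $2^t$ subsets of them. When it occurs in all $t$, it implies the later gate and can no longer be made true on its own. We show that the other $2^t-1$ patterns can be used at full capacity to store a truth table, and that asymptotically nothing is gained by allowing the last one.

We proceed as follows. Section~\ref{sec:notation} defines the two classes of encodings and expresses $\gamma$ as an integral. Section~\ref{sec:upper} constructs short circuit encodings. Section~\ref{sec:lower} proves the matching lower bound, and Section~\ref{sec:general} gives a lower bound that needs no assumption on the form of the encoding. Section~\ref{sec:circuits} restates the exact result in terms of circuits, and Section~\ref{sec:conclude} describes what remains open.

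\section{Notation and basic definitions}\label{sec:notation}

We write $[k]=\{1,\ldots,k\}$, and $\lg$ for the logarithm to base $2$. A \emph{literal} is a variable or its negation. A \emph{clause} is a disjunction of literals, which we identify with the set of its literals; the empty disjunction is false. Throughout, $f$ is a function from $\{0,1\}^n$ to $\{0,1\}$. A statement holds for \emph{almost every} $f$ if the proportion of the $2^{2^n}$ functions for which it fails tends to $0$ as $n\to\infty$.

\subsection{Encodings and circuit encodings}

\begin{defin}[Encoding]
A set $F$ of clauses in the input variables $x_1,\ldots,x_n$ and some auxiliary variables \emph{encodes} $f$ if, for every input $x$, we have $f(x)=1$ if and only if some assignment to the auxiliary variables satisfies $F$ at $x$. The least size of such a set is $\enc(f)$.
\end{defin}

\begin{defin}[Circuit encoding]
An encoding is a \emph{circuit encoding with $q$ guesses} if its auxiliary variables can be listed as \emph{guesses} $z_1,\ldots,z_q$ and \emph{gates} $y_1,\ldots,y_g$ so that every clause has one of the following forms:
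\begin{itemize}
\item[(i)] $\overline y_i\vee R$, where $R$ is a disjunction of input literals, guess literals and unnegated gates $y_j$ with $j<i$;
\item[(ii)] $R$, where $R$ is a disjunction of input literals, guess literals and unnegated gates.
\end{itemize}
In case (i) we call $R$ a \emph{row of $y_i$}, and in case (ii) an \emph{output row}. The least number of clauses in a circuit encoding of $f$ with at most $q$ guesses is $\cir_q(f)$.
\end{defin}

Given the input and the guesses, define the \emph{value} of each gate in turn to be the conjunction of its rows. These values satisfy the clauses of type (i). By induction, every assignment to the gates that satisfies those clauses is coordinatewise at most these values. Hence $f(x)=1$ if and only if, for some choice of the guesses, the values make all the output rows true.

Note that $\enc(f)\le\cir_q(f)\le\cir_0(f)$. The first inequality is an equality for large $q$, since all the auxiliary variables may be regarded as guesses.

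\begin{example}
Consider the gates
\[
y_1=x_1\wedge x_2,\qquad y_2=x_3\wedge x_4,\qquad y_3=(y_1\vee x_5)\wedge(y_1\vee y_2\vee x_6),
\]
and the single output row $y_3\vee x_7$. Each gate has two rows, so this is a circuit encoding with seven clauses and no guesses.
\end{example}

\subsection{The constant $\gamma$}

For integers $t\ge2$ let
\[
H_t=\lg(2^t-1),\qquad \delta_t=t-H_t,\qquad v_t=\frac1{H_{t+1}-H_t}.
\]
Since $\delta_t=\lg(1+1/(2^t-1))\le(\lg e)/(2^t-1)$, we have
\begin{equation}\label{eq:delta}
0<t\delta_t<1 .
\end{equation}
Since $H_{t+1}-H_t=\lg(2+1/(2^t-1))$, the sequence $v_t$ increases to $1$, with $1-v_t=O(2^{-t})$. For $0\le v<1$ define
\[
\lambda(v)=\min_{t\ge2}\,(t-vH_t),\qquad \tau(v)=2+\bigl|\{t\ge2 : v_t<v\}\bigr|,
\]
and let $\Lambda=\int_0^1\lambda(v)\,dv$. The function $\lambda$ is nonnegative and decreasing.

\begin{proposition}\label{prop:constant}
We have $\int_0^1 vH_{\tau(v)}\,dv=\Lambda$, $\int_0^1\tau(v)\,dv=2\Lambda$ and $\gamma^2=4\Lambda$.
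\end{proposition}

\begin{proof}
Increasing $t$ by one changes $t-vH_t$ by $1-v/v_t$, so the minimum is attained at $t=\tau(v)$. Thus $\lambda$ is continuous and piecewise linear on $[0,1)$, with slope $-H_{\tau(v)}$. For every $t$ we have $\lambda(v)\le\delta_t+(1-v)H_t$, so $\lambda(v)\to0$ as $v\to1$. Integration by parts now gives the first identity. The second follows from $\tau(v)=\lambda(v)+vH_{\tau(v)}$. Finally, $\int_0^1\tau(v)\,dv=2+\sum_{t\ge2}(1-v_t)$, which is $\gamma^2/2$ by (\ref{eq:gamma}).
\end{proof}

\section{Short circuit encodings}\label{sec:upper}

As in the classical constructions \cite{Lup,Nec}, we store the truth table in the wiring and treat the input as an address. Here the same gates will serve both to select an entry of the table and to hold other entries.

\begin{excont}
Suppose that $y_2$ is true and $y_1$ is false. If $x_5=x_6=0$, then $y_3$ is false, because $y_2$ is missing from one of its rows. If $(x_5,x_6)=(1,0)$, then $y_3$ reports whether $y_2$ occurs in the second row. If $(x_5,x_6)=(0,1)$, it reports on the first row. No such reading is possible for $y_1$, which occurs in both rows.
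\end{excont}

\subsection{Storing bits in matrices with no column of ones}

As the example suggests, only one row of a gate can be read at a time. The result of the reading also cannot be negated. The next proposition shows that these restrictions cost almost no capacity. Its proof is the random binning argument used by Kuznetsov and Tsybakov \cite{KT} for memories with defective cells, applied to one row after another.

\begin{proposition}\label{prop:code}
Fix $t\ge2$, and let $B$ be a positive multiple of $2^t-1$. There are integers $d_1,\ldots,d_t\ge0$ with $\sum_\rho d_\rho\ge BH_t-O_t(\log B)$, and monotone functions $\phi_{\rho,k}\colon\{0,1\}^B\to\{0,1\}$ for $\rho\in[t]$ and $k\in[d_\rho]$, with the following property. For every choice of bits $e_{\rho,k}$ there is a binary $t\times B$ matrix $M$, with rows $M_1,\ldots,M_t$, such that:
\begin{itemize}
\item[\textup{(i)}] no column of $M$ consists entirely of ones;
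\item[\textup{(ii)}] $\phi_{\rho,k}(M_\rho)=e_{\rho,k}$ for all $\rho$ and $k$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\Omega$ be the set of matrices in which each of the $2^t-1$ permitted columns occurs exactly $B/(2^t-1)$ times. Its size is the largest multinomial coefficient with $2^t-1$ parts, so
\[
|\Omega|\ge (2^t-1)^B/(B+1)^{2^t}.
\]
Permutations of the columns act transitively on $\Omega$. Hence, given the first $\rho-1$ rows of a member of $\Omega$, the number $N_\rho$ of possibilities for the next row does not depend on those rows, and $\prod_\rho N_\rho=|\Omega|$. Put
\[
d_\rho=\max\bigl\{0,\lfloor\lg (N_\rho/(tB))\rfloor\bigr\}.
\]
These integers have the required sum, and $d_\rho\le B$.

If $d_\rho>0$, choose a map $\phi_\rho\colon\{0,1\}^B\to\{0,1\}^{d_\rho}$ uniformly at random. For given earlier rows and a given target value, the probability that none of the $N_\rho$ possible rows is mapped to the target is at most $\exp(-N_\rho2^{-d_\rho})\le e^{-tB}$. There are at most $2^{tB}$ choices of earlier rows and target. Thus some $\phi_\rho$ succeeds for all of them, and $M$ can be chosen row by row.

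All rows of members of $\Omega$ have the same number of ones, so they form an antichain. The restriction of the $k$th coordinate of $\phi_\rho$ to these rows therefore extends to a monotone function $\phi_{\rho,k}$.
\end{proof}

\subsection{The construction}

\begin{theorem}\label{thm:upper}
Every $f$ satisfies $\cir_0(f)\le(\gamma+o(1))2^{n/2}$, where the error term depends only on $n$.
\end{theorem}

\begin{proof}
The construction uses integers $L\ge2$, $t_1,\ldots,t_L\ge2$, $B$ and $h$, which will be chosen at the end and remain bounded as $n$ grows. We require that $B$ be a multiple of each $2^{t_\ell}-1$ and that $n=2m+h$ for an integer $m$. Let $d^\ell_\rho$ and $\phi^\ell_{\rho,k}$ be given by Proposition~\ref{prop:code} with $t=t_\ell$.

\smallskip\noindent\emph{Addresses.}
The \emph{main gates} are $y(\ell,\beta,p)$ for $\ell\in[L]$, $\beta\in\{0,1\}^m$ and $p\in[B]$. Such a gate lies in \emph{layer} $\ell$, at \emph{position} $p$ of the \emph{block} $(\ell,\beta)$, and it will have $t_\ell$ rows. Let
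\[
\mathcal A=\bigl\{(\ell',p',\ell,\rho,k): 1\le\ell'<\ell\le L,\ p'\in[B],\ \rho\in[t_\ell],\ k\in[d^\ell_\rho]\bigr\}.
\]
Assume that $|\mathcal A|\ge2^h$, and fix an injection of $\{0,1\}^h$ into $\mathcal A$.

Write an input as $x=(\alpha,\beta,\sigma)$ with $\alpha,\beta\in\{0,1\}^m$ and $\sigma\in\{0,1\}^h$, and let $(\ell',p',\ell,\rho,k)$ be the image of $\sigma$. We say that $x$ has \emph{source gate} $y(\ell',\alpha,p')$, \emph{target block} $(\ell,\beta)$, \emph{row index} $\rho$ and \emph{bit index} $k$. These four items determine $x$. Hence, for each main gate $y$ and each block $(\ell,\beta)$ in a later layer, Proposition~\ref{prop:code} provides a matrix $M^{y,\ell,\beta}$ with no column of ones such that
\begin{equation}\label{eq:store}
\phi^\ell_{\rho,k}\bigl(M^{y,\ell,\beta}_\rho\bigr)=f(x)
\end{equation}
whenever $x$ has source $y$, target $(\ell,\beta)$ and indices $\rho,k$.

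\smallskip\noindent\emph{Rows.}
We use three kinds of control signals, each a function of the input:
\begin{itemize}
\item $P(\ell,\beta)$ is true if the source lies in block $(\ell,\beta)$;
\item $Q(\ell,p)$ is true if the source lies in layer $\ell$ at position $p$;
\item $W(\ell,\beta,\rho)$ is true if the target is $(\ell,\beta)$ and the row index is not $\rho$.
\end{itemize}
Row $\rho$ of $y(\ell,\beta,p)$ is the disjunction of the following: $W(\ell,\beta,\rho)$; the signal $P(\ell,\beta)$ if $\rho=1$, or $Q(\ell,p)$ if $\rho\ge2$; and all main gates $y$ in earlier layers with $M^{y,\ell,\beta}_{\rho,p}=1$.

Fix an input with source $y^*$ in layer $\ell'$, target $(\ell,\beta)$ and indices $\rho,k$. We evaluate the layers in order.
\begin{itemize}
\item[(a)] In layers before $\ell'$ no control signal is true, so all the gates are false.
\item[(b)] In layer $\ell'$ the signals $W$ are false. A gate is therefore true exactly when its signals $P$ and $Q$ are both true, that is, when it is $y^*$.
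\item[(c)] Consider a block other than the target in one of the layers $\ell'+1,\ldots,\ell$. Its control signals are false, and by induction $y^*$ is the only true main gate in the earlier layers. The rows of the gate at position $p$ thus evaluate to column $p$ of the matrix assigned to $y^*$ and this block. That column contains a zero, so the gate is false.
\item[(d)] In the target block, $W$ makes every row other than row $\rho$ true. The gate at position $p$ therefore has value $M^{y^*,\ell,\beta}_{\rho,p}$.
\end{itemize}
Let $Y(\ell,p)=\bigvee_{\beta'} y(\ell,\beta',p)$. By (c), (d) and (\ref{eq:store}),
\begin{equation}\label{eq:read}
f(x)=\phi^\ell_{\rho,k}\bigl(Y(\ell,1),\ldots,Y(\ell,B)\bigr).
\end{equation}
The layers after $\ell$ do not enter this expression.

\smallskip\noindent\emph{Number of clauses.}
The main gates use $B2^m\sum_\ell t_\ell$ clauses. The indicators of all values of $\alpha$ can be built one literal at a time with fewer than $2^{m+1}$ gates of two rows each, and likewise for $\beta$. This takes at most $2^{m+3}\le 2\cdot2^m\sum_\ell t_\ell$ clauses. The indicators of all values of $\sigma$ take $h2^h$ clauses. Every function of $\sigma$, including each $Q(\ell,p)$, is then a disjunction of gates and can be written into a row at no cost. Each signal $P$ or $W$ is a gate with two rows: an indicator of a value of $\alpha$ or $\beta$, and a function of $\sigma$. These use $2+2t_\ell\le3t_\ell$ clauses for each block of layer $\ell$.

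It remains to evaluate (\ref{eq:read}). For each value of $\sigma$, and each minimal true point $\xi$ of the corresponding monotone function $\phi^\ell_{\rho,k}$, introduce a gate whose rows are the indicator of that value and the disjunctions $Y(\ell,p)$ with $\xi_p=1$. The single output row is the disjunction of these gates. This takes at most $2^{h+B}(B+1)+1$ clauses. Altogether,
\begin{equation}\label{eq:cost}
\cir_0(f)\le (B+5)\,2^m\sum_\ell t_\ell+O(1).
\end{equation}

\smallskip\noindent\emph{Choice of parameters.}
Let $0<\varepsilon<1$. For $r\ge2$ put $\tau_r=\min\{\tau,r\}$ and
\[
T_r=\int_0^1\tau_r(v)\,dv,\qquad V_r=\int_0^1vH_{\tau_r(v)}\,dv .
\]
By monotone convergence and Proposition~\ref{prop:constant}, $T_r/\sqrt{V_r}\to\gamma$. Fix $r$ with $T_r/\sqrt{V_r}\le\gamma+\varepsilon$. Next fix $B\ge5/\varepsilon$, a multiple of $2^t-1$ for $2\le t\le r$, so large that Proposition~\ref{prop:code} stores at least $(1-\varepsilon)BH_t$ bits for each of these $t$. Given $h$, let
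\[
L=\Bigl\lceil\frac{2^{h/2}}{(1-\varepsilon)B\sqrt{V_r}}\Bigr\rceil,\qquad t_\ell=\tau_r\Bigl(\frac{\ell-1}{L}\Bigr).
\]
As $h\to\infty$, convergence of Riemann sums gives $\sum_\ell t_\ell\sim LT_r$ and $\sum_\ell(\ell-1)H_{t_\ell}\sim L^2V_r$. So for all large $h$,
\[
|\mathcal A|\ge(1-\varepsilon)B^2\sum_\ell(\ell-1)H_{t_\ell}\ge2^h
\]
and
\[
(B+5)\sum_\ell t_\ell\le\frac{(1+\varepsilon)^2}{1-\varepsilon}(\gamma+\varepsilon)\,2^{h/2}.
\]
Fix two consecutive such values of $h$, and for each $n$ use the one with the parity of $n$. Since $2^m2^{h/2}=2^{n/2}$ and $\varepsilon$ is arbitrary, the theorem follows from (\ref{eq:cost}).
\end{proof}

\begin{example}[Gates with few rows]
If every main gate has two rows, the construction gives the coefficient $T_2/\sqrt{V_2}=\sqrt{8/\lg3}\approx2.247$. Allowing three rows gives about $2.188$, and allowing four gives about $2.177$. In the limiting design the first $v_2\approx82\%$ of the layers have two rows per gate, and the number of rows grows without bound over the remaining layers.
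\end{example}

\section{Lower bounds for circuit encodings}\label{sec:lower}

We now show that the construction cannot be improved within its class. A gate that is implied by many earlier gates may have rows that carry more information than those of Section~\ref{sec:upper}. However, such gates add little to the number of different rows that can be formed later. We make this trade-off precise after putting the encoding into a normal form.

\subsection{Closed rows}

We regard the output rows as the rows of one further gate, which comes last. The \emph{gate set} of a row is the set of indices of the gates that occur in it.

\begin{defin}[Predecessors and closed sets]
The set $\pred(i)$ of \emph{predecessors} of $i$ consists of those $j$ for which $y_j$ occurs in every row of $y_i$. A set $J$ of indices is \emph{closed} if $\pred(j)\subseteq J$ for all $j\in J$.
\end{defin}

\begin{proposition}\label{prop:normal}
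A circuit encoding can be replaced by one for the same function, with the same guesses and at most two more clauses, in which every gate has at least two rows and the gate set of every row is closed.
\end{proposition}

\begin{proof}
Go through the gates other than the last in order. A gate with no rows is always true; remove it, together with every row that contains it. A gate with one row is replaced by that row wherever it occurs. These steps affect only later gates. If the last gate now has fewer than two rows, add tautological rows.

If $j\in\pred(i)$, then the value of $y_j$ is at most that of $y_i$. Adding $y_j$ to a row that contains $y_i$ therefore changes no values. Do this as long as it is possible.
\end{proof}

\begin{excont}
Here $\pred(3)=\{1\}$. The output rows $y_3\vee x_7$ and $y_1\vee y_3\vee x_7$ give the same function, and only the second has a closed gate set.
\end{excont}

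\subsection{Thin sets}

Fix a positive integer $\Delta$.

\begin{defin}[Thin set]
A set $I$ of indices is \emph{thin} if $|\pred(j)\cap I|\le\Delta$ for every $j\in I$. The largest size of a thin subset of $[i]$ is denoted by $a_i$.
\end{defin}

Subsets of thin sets are thin, so $a_{i-1}\le a_i\le a_{i-1}+1$. For $S\subseteq[i]$ define
\[
D(S)=S\cup\bigcup_{j\in S}\pred(j),\qquad
I_i(S)=\bigl\{j\in[i]\setminus D(S): |\pred(j)\setminus D(S)|\le\Delta\bigr\}.
\]
The set $I_i(S)$ is thin, and it is determined by $S$ and the first $i$ gates. The following is a form of the fingerprint method that Kleitman \cite{Kle} introduced for counting antichains.

\begin{proposition}\label{prop:container}
For every closed $J\subseteq[i]$ there is a set $S\subseteq J$ with $|S|\le i/\Delta$ and
\[
D(S)\subseteq J\subseteq D(S)\cup I_i(S).
\]
\end{proposition}

Thus $J$ is determined by the small set $S$ and by at most $a_i$ further bits.

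\begin{proof}
Start with $S=\varnothing$. While some $j\in J$ has more than $\Delta$ predecessors outside $D(S)$, add $j$ to $S$. Each step enlarges $D(S)$ by more than $\Delta$, so there are at most $i/\Delta$ steps. The first inclusion holds because $J$ is closed, and the second is the stopping condition.
\end{proof}

\subsection{Counting the encoded functions}

\begin{theorem}\label{thm:count}
For $s\ge2$, the number of functions $f$ with $\cir_q(f)\le s$ is at most $2^E$, where
\[
E=\frac{s^2}{\gamma^2}+2(s+2)(n+q)+O(s^{3/2}\log s)
\]
and the implied constant is absolute.
\end{theorem}

\begin{proof}
We count encodings in the form of Proposition~\ref{prop:normal} with at most $s$ rows in all; replacing $s$ by $s+2$ then gives the statement. Let the gates be $y_1,\ldots,y_g$, including the last, and let $y_i$ have $t_i\ge2$ rows. Take $\Delta=\lceil\sqrt s\rceil$. The input and guess literals can be chosen in at most $2^{2s(n+q)}$ ways, so it remains to count the gate sets.

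\smallskip\noindent\emph{Marking.}
Divide $[g]$ into consecutive intervals of length $\Delta$, the last possibly shorter. For each interval $(e,e']$, choose a thin set $I\subseteq[e']$ of size $a_{e'}$. At most $a_e$ of its elements lie in $[e]$, so at least $a_{e'}-a_e$ lie in the interval. \emph{Mark} exactly $a_{e'}-a_e$ of the latter.

Let $u_i$ and $w_i$ be the numbers of marked and unmarked indices less than $i$, so that $u_i+w_i=i-1$. For $i\in(e,e']$ we have $a_e\le u_i\le a_{e'}$. Consequently, with $I$ the set chosen for this interval,
\begin{equation}\label{eq:mark}
a_{i-1}\le u_i+\Delta,\qquad |I\cap[i-1]|\ge u_i-\Delta .
\end{equation}
The sequence $(t_i)$, the marks and the chosen thin sets together have $2^{O(s^{3/2})}$ possible values. We fix them, and count the encodings that give rise to these data one gate at a time.

\smallskip\noindent\emph{One gate.}
Suppose that the first $i-1$ gates are given, and abbreviate $t_i,u_i,w_i$ to $t,u,w$. By Proposition~\ref{prop:container}, the gate set of row $\rho$ of $y_i$ is determined by a set $S_\rho$ and a subset of $I_\rho=I_{i-1}(S_\rho)$. There are at most $(s+1)^{ts/\Delta}$ choices for $S_1,\ldots,S_t$. Since $|I_\rho|\le a_{i-1}\le u+\Delta$, there are then at most $2^{t(u+\Delta)}$ choices for the subsets. We use this bound when $i$ is unmarked.

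If $i$ is marked, it belongs to the thin set $I$ of its interval. Let $K=I\cap I_1\cap\cdots\cap I_t$. At most $\Delta$ elements of $K$ occur in all $t$ rows. Once these are specified, each other element of $K$ has at most $2^t-1=2^{t-\delta_t}$ patterns of occurrence. So the number of choices for the subsets is at most
\[
(s+1)^\Delta\;2^{\sum_\rho|I_\rho|-\delta_t|K|}.
\]
By (\ref{eq:mark}), $|K|\ge u-\Delta-\sum_\rho(u+w-|I_\rho|)$. Together with (\ref{eq:delta}), this gives
\begin{align*}
\sum_\rho|I_\rho|-\delta_t|K|
&\le(1-\delta_t)\sum_\rho|I_\rho|+t\delta_t(u+w)-\delta_t(u-\Delta)\\
&\le(1-\delta_t)t(u+\Delta)+t\delta_t(u+w)-\delta_t(u-\Delta)\\
&\le H_tu+w+t\Delta .
\end{align*}

\smallskip\noindent\emph{All gates.}
Since $\sum_it_i\le s$, the logarithm of the number of choices for all the gate sets is at most $\Sigma+O(s^{3/2}\log s)$, where
\[
\Sigma=\sum_{i\text{ unmarked}}t_iu_i+\sum_{i\text{ marked}}(H_{t_i}u_i+w_i).
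\]
Let $A=a_g\ge1$ be the number of marked indices. Counting the pairs in which an unmarked index precedes a marked one shows that
\[
\sum_{i\text{ marked}}w_i=\sum_{i\text{ unmarked}}(A-u_i).
\]
After this substitution, an unmarked index contributes $t_iu_i+A-u_i\le t_iA$. By the definition of $\lambda$, a marked index contributes $H_{t_i}u_i\le t_iA-A\lambda(u_i/A)$. Over the marked indices, $u_i$ takes the values $0,\ldots,A-1$ once each. As $\lambda$ is decreasing,
\[
\Sigma\le sA-A\sum_{u=0}^{A-1}\lambda(u/A)\le sA-\Lambda A^2\le\frac{s^2}{4\Lambda}=\frac{s^2}{\gamma^2},
\]
by Proposition~\ref{prop:constant}.
\end{proof}

\begin{corollary}\label{cor:exact}
If $q=o(2^{n/2})$, then $\max_f\cir_q(f)=(\gamma+o(1))2^{n/2}$, and almost every $f$ satisfies $\cir_q(f)=(\gamma+o(1))2^{n/2}$.
\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{thm:upper}. For fixed $c\in(0,\gamma)$ and $s=\lfloor c2^{n/2}\rfloor$, the exponent in Theorem~\ref{thm:count} is $(c^2/\gamma^2+o(1))2^n$. So almost every $f$ has $\cir_q(f)>s$.
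\end{proof}

\section{Lower bounds for unrestricted encodings}\label{sec:general}

In a general encoding with $s$ clauses there is no order on the variables, and each may occur with either sign. We will show that the \emph{clauses} can nevertheless be listed so that the $k$th takes only about $k$ bits to describe. We first bound the number of variables. The bound is noted in \cite{KPS}, and the proof is the standard matching argument for Tarsi's lemma \cite{AL}.

\begin{proposition}\label{prop:variables}
If $\enc(f)\le s$, then $f$ has an encoding with at most $s$ clauses and at most $s$ auxiliary variables.
\end{proposition}

\begin{proof}
Suppose that there are more auxiliary variables than clauses. Let $V$ be a minimal set of auxiliary variables that together occur in fewer than $|V|$ clauses. By minimality and Hall's theorem, any $|V|-1$ of these variables can be matched to distinct clauses in which they occur, and the matching covers every clause that mentions $V$. These clauses can all be satisfied by an assignment to $V$ alone. Deleting them, together with $V$, does not change the encoded function. Repeat as necessary.
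\end{proof}

\subsection{Predicting a clause}

Fix $0<\eta\le1/4$. Let $G$ be a set of clauses and $x$ an input, and suppose that the set $\mathcal S$ of auxiliary assignments satisfying $G$ at $x$ is nonempty. Let $J$ be a set of auxiliary literals that are all false in some member of $\mathcal S$, and let $\mu_J$ be the uniform distribution on such members. Define
\[
\Phi(G,x,J)=\{\text{auxiliary literals }\zeta:\ \mu_J(\zeta\text{ is true})\le\eta\}.
\]
Part (i) below uses critical clauses, in the sense of Paturi, Pudl\'ak and Zane \cite{PPZ}.

\begin{proposition}\label{prop:predict}
\textup{(i)} We have $|\Phi(G,x,J)|\le|J|+|G|/(1-2\eta)$.

\textup{(ii)} Suppose that, at $x$, a clause $C$ is false on at least a fraction $1/s$ of $\mathcal S$. Then there is a set $J\subseteq C$ with $|J|\le(\ln s)/\eta$ such that $\Phi(G,x,J)$ contains every auxiliary literal of $C$.
\end{proposition}

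\begin{proof}
(i) Let $\zeta\in\Phi(G,x,J)\setminus J$. Its negation is not in $J$, so flipping its variable keeps all the literals of $J$ false. Call $\zeta$ \emph{blocked} in an assignment if $\zeta$ is false there and the flip leads outside $\mathcal S$. Flipping is injective, so the probability under $\mu_J$ that $\zeta$ is false but not blocked is at most $\mu_J(\zeta\text{ is true})\le\eta$. Hence $\zeta$ is blocked with probability at least $1-2\eta$.

If $\zeta$ is blocked, then $\overline\zeta$ is the only true literal of some clause of $G$. So at most $|G|$ literals are blocked in any one assignment. Taking expectations gives the bound.

(ii) Start with $J=\varnothing$. While some auxiliary literal of $C$ is true with probability greater than $\eta$ under $\mu_J$, add it to $J$. Each step multiplies the size of the support of $\mu_J$ by less than $1-\eta$. The support always contains the assignments that falsify $C$. Thus $(1-\eta)^{|J|}\ge1/s$, which gives the bound on $|J|$.
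\end{proof}

\subsection{Counting the encoded functions}

\begin{theorem}\label{thm:general}
For $s\ge16$, the number of functions $f$ with $\enc(f)\le s$ is at most
\[
2^{\,s^2/2+O(s^{3/2}\log^2s+sn)}.
\]
\end{theorem}

\begin{proof}
Take an encoding $F$ of $f$ as in Proposition~\ref{prop:variables}, over a fixed set of $s$ auxiliary variables, and put $\eta=s^{-1/2}$. We choose subsets $G_0=\varnothing,G_1,\ldots$ of $F$ with $|G_k|=k$, stopping when $G_k$ encodes $f$.

Since $G_k\subseteq F$, it is satisfiable at every input with $f(x)=1$. So if $G_k$ does not encode $f$, there is an input $x$ with $f(x)=0$ at which it is satisfiable. Every assignment satisfying $G_k$ at $x$ falsifies a clause of $F\setminus G_k$, and hence some such clause $C$ is false on at least a fraction $1/s$ of these assignments. Let $G_{k+1}=G_k\cup\{C\}$. The process stops after at most $s$ steps.

Given $G_k$, the clause $C$ is determined by the input $x$, the input literals of $C$, the set $J$ of Proposition~\ref{prop:predict}(ii) and a subset of $\Phi(G_k,x,J)$. The first two items have at most $2^{3n}$ values, and the third has $2^{O(\sqrt s\log^2s)}$. By Proposition~\ref{prop:predict}(i),
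\[
|\Phi(G_k,x,J)|\le\sqrt s\ln s+k(1+4\eta)\le k+O(\sqrt s\log s).
\]
So there are at most $2^{k+O(\sqrt s\log^2s+n)}$ possibilities for $C$. The final set of clauses determines $f$. Multiplying over $k<s$, and summing over the possible numbers of steps, gives the result.
\end{proof}

\begin{corollary}\label{cor:general}
We have
\[
\bigl(\sqrt2-o(1)\bigr)2^{n/2}\le\max_f\enc(f)\le(\gamma+o(1))2^{n/2},
\]
and the lower bound holds for almost every $f$.
\end{corollary}

\begin{proof}
The upper bound follows from Theorem~\ref{thm:upper}. For fixed $c\in(0,\sqrt2)$ and $s=\lfloor c2^{n/2}\rfloor$, the exponent in Theorem~\ref{thm:general} is $(c^2/2+o(1))2^n$. So almost every $f$ has $\enc(f)>s$.
\end{proof}

\section{Relation to circuits with free disjunctions}\label{sec:circuits}

Consider circuits made of conjunctions and disjunctions of arbitrary fan-in, with negations only at the inputs. Let the cost of a circuit be the number of wires that enter conjunctions, so that disjunctions are free. It is shown in \cite{KPS} that $\enc(f)$, when it is at least $2$, equals the least cost of such a circuit with any number of nondeterministic inputs. The same correspondence applies when that number is limited.

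\begin{corollary}
Among circuits of this kind with at most $q=o(2^{n/2})$ nondeterministic inputs, and in particular among deterministic ones, the least cost of computing $f$ is $(\gamma+o(1))2^{n/2}$, both in the worst case and for almost every $f$.
\end{corollary}

\begin{proof}
Each wire into a conjunction carries a disjunction of literals and earlier conjunctions, and so does the output. Taking these as rows turns a circuit of cost $s$ into a circuit encoding with at most $s+1$ clauses. Conversely, a circuit encoding with $s$ clauses gives a circuit of cost $s$, with one conjunction for each gate and one for the output rows. Now apply Corollary~\ref{cor:exact}.
\end{proof}

\section{Concluding remarks}\label{sec:conclude}

We have found the exact leading constant for the number of clauses in circuit encodings, and have confined the corresponding quantity for unrestricted encodings to the interval $[\sqrt2,\gamma]$. We do not know whether $2^{-n/2}\max_f\enc(f)$ tends to $\gamma$, or whether it converges at all.

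Theorem~\ref{thm:count} does limit the form that a better construction could take. For fixed $c\in(0,\gamma)$ and almost every $f$, an encoding with at most $c2^{n/2}$ clauses must have at least
\[
\Bigl(\frac{1-c^2/\gamma^2}{2c}-o(1)\Bigr)2^{n/2}
\]
guesses, however its variables are divided into guesses and gates. A natural next case is that of encodings in which the gates may refer to one another cyclically.

\end{document}
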